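# Native Banach spaces with arbitrary null spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unser and Fageot construct the native Banach space of an operator $L$ assuming a finite-dimensional null space, an inverse of $L$, and a stability condition on that inverse. For shift-invariant operators and the total-variation norm, we replace these hypotheses by one necessary and sufficient condition: the equation $Lf=w$ is solvable. The null space may be infinite-dimensional, and the growth order is unchanged. The analogous statement is false for every $L_p$ norm, $1<p\le\infty$. It becomes true for every operator and every Schwartz–Banach norm after enlarging the ambient space. In particular, every nonzero constant-coefficient differential operator has a native space for every such norm.

## 1. Previous results

Let $X'$ be a dual Banach space of distributions on $\mathbb R^d$, typically $L_p$ or the space of measures $\mathcal M=C_0'$. A native space for $L$ is a space on which one can minimize $\|Lf\|_{X'}$. It should have a predual, and it should split, compatibly with its weak\* topology, into a copy of $X'$ and the null space of $L$. Write $L_{\infty,\alpha}$ for the functions essentially bounded by a multiple of $(1+|x|)^\alpha$.

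The strongest earlier results known to me are the following.

* Unser, Fageot and Ward [UFW] treat $X'=\mathcal M$ and shift-invariant operators with a slowly growing Green's function and a finite-dimensional null space.
* Unser and Fageot [UF, Theorems 3 and 4] treat general $X$. They assume that the null space in $L_{\infty,\alpha}$ is finite-dimensional, that $L$ has an inverse between weighted $L_1$ and $L_\infty$ spaces, that $L^*$ is injective on $X$, and that a finite-rank correction of the adjoint inverse maps into $X$.
* Unser [U] gives necessary and sufficient conditions, and uniqueness, for $X=L_2$ and a finite-dimensional null space. He identifies that null space as the "attainable" one and gives an integral test for Fourier multipliers.
* Guillemet and Unser (see [GU] and the references there) use explicit Green's functions to treat tensor-product operators such as $\partial_1\partial_2$, whose null spaces are infinite-dimensional.

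All three general constructions require a finite-dimensional null space. This excludes, for example, the Helmholtz and wave operators. We remove that requirement.

## 2. Definitions and results

Scalars are real; we complexify when using the Fourier transform. Let $\mathcal S=\mathcal S(\mathbb R^d)$. As in [UF], a *Schwartz–Banach (SB) space* is a Banach space $X$ with continuous inclusions $\mathcal S\subset X\subset\mathcal S'$ in which $\mathcal S$ is dense. Such a space is separable. Examples are $C_0$, $L_q$ for $1\le q<\infty$, and

$$E_\alpha=L_1\big((1+|x|)^\alpha dx\big),\qquad H_k=\{\psi: x^\beta\partial^\gamma\psi\in L_2\text{ for }|\beta|+|\gamma|\le k\}.$$

We have $E_\alpha'=L_{\infty,\alpha}$. The Hilbert spaces $H_k$ are Fourier invariant, and their norms generate the topology of $\mathcal S$.

Fix an SB space $X$ and a continuous linear map $L:\mathcal S\to X'$. Let $T=L^*:X\to\mathcal S'$ be its adjoint.

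A *test pair* $(E,D)$ consists of an SB space $E$ and a subspace

$$D\subset D_E:=\{v\in X:Tv\in E\}$$

that is dense in $X$. For $f\in E'$ and $w\in X'$, write $Lf=w$ if $\langle f,Tv\rangle=\langle w,v\rangle$ for all $v\in D$. Put

$$B=\{f\in E':Lf\in X'\},\qquad N=\{f\in E':Lf=0\},\qquad Z=\overline{TD}\subset E.$$

Thus $N=Z^\perp$. The pair $(E_\alpha,\mathcal S)$ gives the native space of [UF].

We call a test pair

* *solvable* if $L:B\to X'$ is onto;
* *split* if there is a bounded linear $K:E\to X$ with $KTv=v$ for all $v\in D$.

Splitting means that $L$ has a weak\*-continuous linear right inverse $R=K':X'\to E'$, so it implies solvability. It yields the conclusions of the native-space theorem.

**Proposition 1.** Suppose $(E,D)$ is split. Let $Y$ be the completion of $E$ for the norm $\max\{\|K\psi\|_X,\operatorname{dist}_E(\psi,Z)\}$.

1. $Y=X\oplus_\infty E/Z$ isometrically, and $\mathcal S$ is dense in $Y$. Different choices of $K$ give equivalent norms.
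2. $Y'=B=R(X')\oplus N$, with norm $\|Lf\|_{X'}+\|f-RLf\|_{E'}$. The maps $L$, $R$ and $I-RL$ are weak\* continuous, and $\mathcal S\subset B\subset E'$ continuously.
3. The inclusion $E\subset\mathcal S'$ extends continuously to $\iota:Y\to\mathcal S'$. This map is injective if and only if $D$ is dense in $D_E$ for the graph norm $\|v\|_X+\|Tv\|_E$. In that case $Y=TX+E$ is an SB space, and $\mathcal S$ is weak\* dense in $B$.

The hypotheses of [UF] postulate a splitting, namely their operator $K=L_{\boldsymbol\phi}^{-1*}$. Our theorems produce one.

**Theorem A (total variation).** Let $X=C_0$ and let $L$ commute with translations. Let $(E_\alpha,D)$ be a test pair with $D$ translation invariant, such as $D=\mathcal S$ or $D=D_{E_\alpha}$. The following are equivalent.

1. $C_*:=\sup_y\inf\{\|g\|_{L_{\infty,\alpha}}:Lg=\delta_y\}<\infty$.
2. The pair is solvable.
3. The pair is split.

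For every $\varepsilon>0$ one can choose $R:\mathcal M\to L_{\infty,\alpha}$ with $\|R\|\le(2+\varepsilon)C_*$. The constant $2$ is optimal.

For $\alpha=0$, condition 1 says only that $L$ has a bounded Green's function. An example is $(\Delta+1)^2$ on $\mathbb R^3$, with Green's function $-\sin|x|/(8\pi)$. Its null space contains all plane waves of unit wavenumber.

For general operators, call an SB space $Y$ a *Schwartz predual* if $T$ is an isomorphism of $X$ onto a complemented subspace of $Y$. The associated native space is $Y'$, and its null space is $(Y/TX)'$.

**Theorem B (arbitrary $L$ and $X$).**

* (a) A solvable pair is split if $\dim N<\infty$ or if $E$ is a Hilbert space.
* (b) If $(E,\mathcal S)$ is solvable, there is a Hilbert SB space $H\subset E$ such that $(H,\mathcal S)$ is a split test pair.
* (c) A Schwartz predual exists if and only if $(E,D_E)$ is solvable for some SB space $E\supset T\mathcal S$. The null space can then be chosen to be a Hilbert space.
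* (d) A Schwartz predual with finite-dimensional null space exists if and only if $T$ is injective, $\{v:Tv\in\mathcal S\}$ is dense in $X$, and $\mathcal S\cap TX$ has finite codimension in $\mathcal S$. It is then $TX+\mathcal S$, with a norm unique up to equivalence.

**Theorem C (differential operators).** Let $L\ne0$ be a constant-coefficient differential operator, and let $P$ be the symbol of $T$.

* (a) For every SB space $X$, the pair $(H_k,\mathcal S)$ is split for all large $k$.
* (b) For $X=L_2$, the pair $(H_k,D_{H_k})$ is split for all large $k$. Hence $L$ extends to a bounded surjection from a Hilbert SB space onto $L_2$. Such a space can be chosen with finite-dimensional null space if and only if the set
$$\Sigma=\{\xi\in\mathbb R^d:1/P\text{ is square integrable on no neighbourhood of }\xi\}$$
is finite.
* (c) Suppose $L$ is hypoelliptic. Let $F$ be a fundamental solution multiplied by a smooth cutoff equal to $1$ near $0$. For every SB space $X$, the following are equivalent:
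  1. $F*X'\subset L_{\infty,\alpha}$ for some $\alpha$;
  2. $(E_\alpha,\mathcal S)$ is solvable for some $\alpha$;
  3. $(E_\alpha,\mathcal S)$ is split for all large $\alpha$.

  They hold for elliptic $L$ of order $m$ if $X'=L_p$ with $1<p\le\infty$ and $m>d/p$, or if $X'=\mathcal M$ and $m>d$.

**Theorem D (sharpness).**

* (a) Let $d\ge1$, $1\le q<\infty$ and $X=L_q$. There is a continuous shift-invariant $L:\mathcal S\to\mathcal S$ for which $(E_1,\mathcal S)$ is solvable but no $(E_\alpha,\mathcal S)$ is split.
* (b) Let $\Box$ be the wave operator on $\mathbb R^{1+3}$. Every $w\in L_2$ equals $\Box f$ for some $f$ with $\|f\|_\infty\le(8\pi)^{-1/2}\|w\|_2$. Nevertheless, there is no bounded linear right inverse $L_2\to L_{\infty,\alpha}$ for any $\alpha$.

Theorems A and D settle the question for all the norms listed in [UF, §4], namely $\mathcal M$ and $L_p$ with $1<p\le\infty$. **Solvability in $L_{\infty,\alpha}$ implies the native-space theorem for all shift-invariant operators exactly when the norm is total variation.**

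The main new results are Theorems A, B(b,c), C and D. Proposition 1 follows the scheme of [UF], and B(a) is standard functional analysis. For $X=L_2$, B(d) is another form of the characterization in [U].

**Remark.** The density condition in Proposition 1(3) is absent from [UF], but it is needed there too. Take $L=-\Delta(1-\Delta)$ on $\mathbb R^3$, $X=C_0$ and $\alpha=0$. The null space consists of the constants. Convolution with the Green's function $\rho=(1-e^{-|x|})/(4\pi|x|)$ maps $L_1$ into $C_0$, and all hypotheses of [UF] hold. However, every $\phi\in\mathcal S$ equals $T(\rho*\phi)$. Their sum $L^*(X)\oplus\mathcal N_{\boldsymbol\phi}$ is therefore not direct inside $\mathcal S'$.

## 3. Duality, Proposition 1 and Theorem B

**Lemma 2.** A test pair is solvable if and only if, for some $C$,

$$\|v\|_X\le C\|Tv\|_E\qquad(v\in D).\tag{1}$$

In that case $Lf=w$ has a solution with $\|f\|_{E'}\le C\|w\|_{X'}$.

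*Proof.* If (1) holds, extend the functional $Tv\mapsto\langle w,v\rangle$ from $TD$ to $E$ by Hahn–Banach. Conversely, solvability makes the set $\{v\in D:\|Tv\|_E\le1\}$ weakly bounded in $X$. It is therefore bounded. ∎

### Proof of Proposition 1

Define $J:E\to X\oplus_\infty E/Z$ by $J\psi=(K\psi,\psi+Z)$. For $v\in D$ we have $JTv=(v,0)$. The closure of $JE$ thus contains $X\oplus0$ and projects onto $E/Z$, so it is the whole space.

By continuity, $TK\psi=\psi$ for $\psi\in Z$. Hence

$$\iota(v,\psi+Z)=Tv+\psi-TK\psi$$

is a well-defined continuous map into $\mathcal S'$, and $\iota J\psi=\psi$. In particular $J$ is injective, which identifies $Y$. Two choices of $K$ agree on $Z$, so their difference is bounded by a multiple of $\operatorname{dist}_E(\cdot,Z)$. This proves 1.

A functional on $Y$ is a pair $(w,p)\in X'\oplus_1N$, and its restriction to $E$ is $Rw+p$. We have $L(Rw+p)=w$. Conversely, $f-RLf\in N$ for every $f\in B$. Thus $Y'=B$, and $L$, $R$, $I-RL$ are coordinate maps. Finally, $\mathcal S\subset B$ by the definition of $T$. This proves 2.

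Suppose $D$ is graph dense in $D_E$. Then $Tu\in Z$ and $KTu=u$ for every $u\in D_E$. If $\iota(v,\psi+Z)=0$, then $\psi=Tu$ with $u=K\psi-v\in D_E$. Hence $\psi\in Z$ and $v=0$.

Conversely, suppose $\iota$ is injective and $u\in D_E$. Since $\iota JTu=\iota(u,0)$, we get $Tu\in Z$ and $KTu=u$. Choose $v_n\in D$ with $Tv_n\to Tu$ in $E$. Applying $K$ gives $v_n\to u$ in $X$.

The range of $\iota$ is $TX+E$. Each $\varphi\in\mathcal S\subset B$ acts on $Y$ by $y\mapsto\langle\iota y,\varphi\rangle$, as one checks on $JE$. Injectivity of $\iota$ therefore gives weak\* density of $\mathcal S$. ∎

### Proof of Theorem B

**(a)** By (1), the map $Tv\mapsto v$ extends to a bounded operator $Z\to X$. In both cases $Z$ is complemented in $E$. Compose with a projection onto $Z$.

**(b)** We show that every SB space $E\supset T\mathcal S$ continuously contains a Hilbert SB space $H\supset T\mathcal S$.

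The map $T:\mathcal S\to E$ is continuous by the closed graph theorem. Enumerate the Hermite functions $h_1,h_2,\dots$ by increasing degree. Every continuous seminorm on $\mathcal S$ grows at most polynomially along this sequence, and every Schwartz function has a convergent Hermite expansion with rapidly decreasing coefficients.

Let $(u_n)$ be the sequence $h_1,Th_1,h_2,Th_2,\dots$. Then $\|u_n\|_E\le Cn^s$ for some $s$. By density, we can write

$$u_n=\sum_{j\ge1}\psi_{nj},\qquad \psi_{nj}\in\mathcal S,\qquad\|\psi_{nj}\|_E\le C'n^s4^{-j}.$$

By Cauchy–Schwarz,

$$Aa=\sum_{n,j}a_{nj}\,2^jn^{-s-1}\psi_{nj}$$

defines a bounded operator $\ell_2(\mathbb N^2)\to E$. Let $H$ be its range, with the quotient Hilbert norm.

If $(c_n)$ decreases rapidly, the choice $a_{nj}=c_nn^{s+1}2^{-j}$ gives $Aa=\sum c_nu_n$. Hence $\mathcal S+T\mathcal S\subset H$. The inclusion $\mathcal S\subset H$ is continuous by the closed graph theorem. It is dense because $A$ maps finitely supported arrays into $\mathcal S$.

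Inequality (1) passes from $E$ to $H$, so (a) applies.

**(c)** If $Y$ is a Schwartz predual, take $E=Y$. Conversely, suppose $(E,D_E)$ is solvable, and take $H$ as above. Since $\mathcal S\subset D_H\subset D_E$, the pair $(H,D_H)$ is solvable, hence split. Proposition 1(3) gives a Schwartz predual $Y$ with $Y/TX\cong H/Z$.

**(d)** Suppose the three conditions hold. Write $\mathcal S=(\mathcal S\cap TX)\oplus\Phi$ with $\dim\Phi<\infty$, and give $Y=TX\oplus\Phi$ the norm of $X\oplus\Phi$. The inclusion $\mathcal S\subset Y$ is continuous by the closed graph theorem, and dense by the second condition.

Conversely, let $Y$ be a Schwartz predual with $\dim Y/TX<\infty$. By density, $\mathcal S$ maps onto $Y/TX$, so $Y=TX\oplus\Phi$ for some finite-dimensional $\Phi\subset\mathcal S$. The projection along $\Phi$ maps $\mathcal S$ onto $\mathcal S\cap TX$, which is therefore dense in $TX$. This gives the three conditions and $Y=TX+\mathcal S$. Uniqueness of the topology follows from the closed graph theorem. ∎

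## 4. Proof of Theorem A

The implication 3 ⇒ 2 is immediate, and 2 ⇒ 1 follows from Lemma 2. Assume 1 and write $E=E_\alpha$. We construct a family of Green's functions that is weak\* continuous and vanishes at infinity.

**Step 1: continuity.** Fix $M>C_*$. Choose $M_0>C_*$ and $r>0$ with $(1+r)^{|\alpha|}M_0\le M$. Take a locally finite continuous partition of unity $(\chi_j)$ such that $\chi_j$ is supported within distance $r$ of a point $z_j$. Choose $g_j\in E'$ with $Lg_j=\delta_{z_j}$ and $\|g_j\|\le M_0$.

Write $\tau_hf=f(\cdot-h)$. Translation invariance of $L$ and $D$ gives $L\tau_hg_j=\delta_{z_j+h}$. Moreover $\|\tau_hg_j\|\le(1+|h|)^{|\alpha|}M_0$. The map $h\mapsto\tau_hg_j$ is weak\* continuous, because translations are strongly continuous on $E$. Therefore

$$G(y)=\sum_j\chi_j(y)\,\tau_{y-z_j}g_j$$

is weak\* continuous and satisfies $LG(y)=\delta_y$ and $\|G(y)\|\le M$.

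**Step 2: decay.** This step adapts Veech's proof of Sobczyk's theorem [V]. Let $(\psi_n)$ be dense in the unit ball of $E$, and put

$$|f|_w^2=\sum_{n\ge1}4^{-n}|\langle f,\psi_n\rangle|^2\qquad(f\in E').$$

This inner-product norm induces the weak\* topology on bounded sets. The set $N_M=\{p\in N:\|p\|\le M\}$ is convex and weak\* compact. The nearest-point map $\Pi$ onto $N_M$ for $|\cdot|_w$ is therefore well defined and $1$-Lipschitz for that norm. Set

$$g(y)=G(y)-\Pi G(y).$$

Then $g$ is weak\* continuous, $Lg(y)=\delta_y$, and $\|g(y)\|\le2M$.

We claim that $|g(y)|_w\to0$ as $|y|\to\infty$. Any sequence $y_n\to\infty$ has a subsequence along which $G(y_n)$ converges weak\* to some $f$ with $\|f\|\le M$. For $v\in D\subset C_0$,

$$\langle f,Tv\rangle=\lim_n v(y_n)=0.$$

Thus $f\in N_M$, and $|g(y_n)|_w\le|G(y_n)-f|_w\to0$ along the subsequence. This proves the claim.

It follows that $(K\psi)(y)=\langle g(y),\psi\rangle$ defines an operator $K:E\to C_0$ of norm at most $2M$. For $v\in D$ we have $KTv=v$. This proves 3 and the norm bound.

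**Optimality.** Take $L=d/dx$, $\alpha=0$ and $D=\mathcal S$. The solutions of $Lg=\delta_y$ are $\mathbf 1_{(y,\infty)}-c$, so $C_*=1/2$. If $R$ is weak\* continuous, then $R\delta_y=\mathbf 1_{(y,\infty)}-c(y)$ tends weak\* to $0$ as $y\to+\infty$. Hence $c(y)\to0$ and $\|R\|\ge1=2C_*$. ∎

## 5. Proof of Theorem C

### Part (a)

Hörmander's division theorem [Hö] states that multiplication by a nonzero polynomial is an isomorphism of $\mathcal S$ onto its image. Since $\|\cdot\|_X$ is continuous on $\mathcal S$, the Fourier transform gives

$$\|\varphi\|_X\le C\|T\varphi\|_{H_k}\qquad(\varphi\in\mathcal S)$$

for all large $k$. Apply Lemma 2 and Theorem B(a). ∎

### Part (b)

We now need the estimate for all $v\in L_2$ with $Tv\in H_k$. Following Atiyah's approach to division [A], we use Hironaka's resolution theorem [Hi] in the following form (see [W, Theorem 2.3]).

> Let $Q\not\equiv0$ be a real polynomial. Every point of $\mathbb R^d$ has an open neighbourhood $U$ admitting a proper analytic map $\pi:V\to U$, where $V$ is a $d$-dimensional real-analytic manifold, with two properties. First, $\pi$ is a diffeomorphism over $U\cap\{Q\ne0\}$. Second, every point of $V$ is the origin of coordinates $t$ in which $Q\circ\pi$ and $\det\pi'$ are monomials times zero-free analytic functions.

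For compact $A$, let $C_A^n$ be the Banach space of $C^n$ functions on $\mathbb R^d$ supported in $A$.

**Lemma 3.** Let $Q\ge0$ be a nonzero polynomial, and let $\Sigma_Q$ be the set of points near which $1/Q$ is not integrable. For all large $n$, the space

$$\Big\{u\in C_A^n:\int|u|^2/Q<\infty\Big\}$$

is closed in $C_A^n$. It contains every $u\in C_A^n$ whose derivatives of order at most $n$ vanish on $\Sigma_Q$.

*Proof.* By a finite smooth partition of unity, we may assume that $A$ lies in one neighbourhood $U$ as above. Cover the compact set $\pi^{-1}(A)$ by finitely many coordinate cubes, each centred at the origin of its chart and relatively compact in it.

By change of variables, the integral is finite if and only if, on every cube,

$$\int|h(t)|^2\prod_i|t_i|^{\gamma_i}\,dt<\infty,\qquad h=u\circ\pi.\tag{2}$$

The integers $\gamma_i$ depend only on the cube. Let $\kappa_i$ be the least nonnegative integer with $2\kappa_i+\gamma_i\ge0$. Take $n\ge\sum_i\kappa_i$ for every cube. We claim that (2) is equivalent to

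$$\partial_i^jh=0\ \text{ on }\{t_i=0\}\qquad(1\le i\le d,\ 0\le j<\kappa_i).\tag{3}$$

If (3) holds, Taylor's formula in each variable in turn gives $|h(t)|\le|t^\kappa|\sup|\partial^\kappa h|$. The integrand in (2) is then bounded.

If (3) fails for some $i$, take the least $j$ for which it fails. There is a point of $\{t_i=0\}$ at which $\partial_i^jh\ne0$ and all other coordinates are nonzero. Near that point, $|h(t)|\ge c|t_i|^j$. Since $2j+\gamma_i\le-1$, the integral diverges. This proves the claim.

The conditions (3) are closed in $C_A^n$, which gives the first assertion. If $\kappa_i>0$, then $\gamma_i\le-1$, so $\pi$ maps $\{t_i=0\}$ into $\Sigma_Q$. The chain rule now gives the second assertion. ∎

To treat infinity, let $m=\deg P$ and take $\chi\in C_c^\infty$ equal to $1$ near the closed unit ball. For a function $\psi$, set

$$u_1=\chi\psi,\qquad u_2(\eta)=|\eta|^{2m}\big((1-\chi)\psi\big)(\eta/|\eta|^2),\qquad u_2(0)=0.$$

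Define the polynomials $Q_1=|P|^2$ and $Q_2(\eta)=|\eta|^{4m+2d}|P(\eta/|\eta|^2)|^2$. Inversion has Jacobian of modulus $|\eta|^{-2d}$, so

$$\psi/P\in L_2\iff\int|u_i|^2/Q_i<\infty\quad(i=1,2).$$

Fix a compact $A$ containing the unit ball and $\operatorname{supp}\chi$, and fix $n$ as in Lemma 3 for both polynomials. The maps $\psi\mapsto u_i$ are continuous from $\mathcal S$ to $C_A^n$. They are therefore continuous from $H_k$ to $C_A^n$ for all large $k$. By Lemma 3,

$$\{\psi\in H_k:\psi/P\in L_2\}$$

is closed in $H_k$. The closed graph theorem gives $\|\psi/P\|_2\le C\|\psi\|_{H_k}$ on this subspace. By Plancherel, this is (1) for $D=D_{H_k}$.

Theorem B(a) and Proposition 1 now give a Schwartz predual $Y\cong L_2\oplus H_k/Z$. Its dual $B$ is isomorphic to a Hilbert space, so the weak\* dense subspace $\mathcal S$ is norm dense in $B$. This is the required Hilbert SB space.

Conversely, if $L$ extends to a bounded surjection from a Hilbert SB space onto $L_2$, the dual of that space is a Schwartz predual. The first two conditions of Theorem B(d) are automatic here. It remains to decide when $I=\{\psi\in\mathcal S:\psi/P\in L_2\}$ has finite codimension.

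Every $\psi\in I$ vanishes on $\Sigma$. Point evaluations are linearly independent, so finite codimension forces $\Sigma$ to be finite.

Now suppose $\Sigma$ is finite, and let $\psi\in\mathcal S$ vanish on $\Sigma$ together with its derivatives of order at most $n$. We have $\Sigma_{Q_1}=\Sigma$, and $\Sigma_{Q_2}\setminus\{0\}$ is the inversion of $\Sigma\setminus\{0\}$. All derivatives of $u_2$ vanish at $0$. Lemma 3 gives $\psi\in I$. Thus $I$ has finite codimension. ∎

### Part (c)

By hypoellipticity, $LF=\delta-r$ with $r\in C_c^\infty$. The implication 3 ⇒ 2 is immediate. If $Lf=w$ with $f\in L_{\infty,\alpha}$, then $F*w=f-r*f\in L_{\infty,\alpha}$. This proves 2 ⇒ 1.

Assume 1, and let a check denote reflection. For $\psi\in\mathcal S$ and $w\in X'$ we have $\langle w,\check F*\psi\rangle=\langle F*w,\psi\rangle$. The uniform boundedness principle gives

$$\|\check F*\psi\|_X\le C\|\psi\|_{E_\alpha}.$$

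Let $K_0:H_k\to X$ be a splitting from (a). Minkowski's inequality gives $\|\check r*\psi\|_{H_k}\le C\|\psi\|_{E_k}$. Therefore

$$K\psi=\check F*\psi+K_0(\check r*\psi)$$

extends to a bounded operator $E_\beta\to X$ for every $\beta\ge\max(\alpha,k)$. For $\varphi\in\mathcal S$,

$$KT\varphi=\varphi-\check r*\varphi+K_0T(\check r*\varphi)=\varphi.$$

This proves 3.

If $L$ is elliptic of order $m$, then $|\partial^\gamma\hat F(\xi)|\le C_\gamma(1+|\xi|)^{-m-|\gamma|}$. The $j$th dyadic frequency piece of $F$ thus has $L_{p'}$ norm $O(2^{j(d/p-m)})$. Hence $F\in L_{p'}$ if $m>d/p$, and $F$ is bounded and continuous if $m>d$. In either case, 1 holds with $\alpha=0$. ∎

## 6. Proof of Theorem D

We use the following standard fact.

**Lemma 4.** Let $\Omega$ be a unit cube, $1\le q<\infty$, and $S:L_1(\Omega)\to\ell_q$ a bounded operator. Write $(Sg)_j=\int s_jg$ with $s_j\in L_\infty(\Omega)$. Then $\sum_j\|s_j\|_q^q\le\|S\|^q$.

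*Proof.* Apply $S$ to normalized indicators of balls shrinking to a common Lebesgue point $x$ of the $s_j$. Fatou's lemma gives $\sum_j|s_j(x)|^q\le\|S\|^q$. Integrate over $\Omega$. ∎

### Part (b)

This is an analogue of the Bourgain–Brezis phenomenon for the divergence [BB]. On $\mathbb R^{1+3}$, the function $G=(8\pi)^{-1}\mathbf 1_{\{t>|x|\}}$ satisfies $\Box^2G=\delta$ [R]. Hence, for $\varphi\in\mathcal S$,

$$\|\varphi\|_2^2=\langle G*\Box\varphi,\Box\varphi\rangle\le\frac1{8\pi}\|\Box\varphi\|_1^2.$$

Lemma 2 gives the bounded solutions.

Since $L_2$ is reflexive, a bounded linear right inverse would give a splitting $K:E_\alpha\to L_2$. Let $\Omega=(0,1)^4$. Lemma 4, applied with an orthonormal basis of $L_2$, shows that the restriction of $K$ to $L_2(\Omega)$ is Hilbert–Schmidt. Its singular values therefore satisfy $j\sigma_j^2\to0$.

Fix $0\ne\varphi\in C_c^\infty(\Omega)$. The $n^4$ functions $\varphi(n\cdot-l)$, $l\in\{0,\dots,n-1\}^4$, have disjoint supports in $\Omega$. Every $v$ in their span satisfies

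$$\|K\Box v\|_2=\|v\|_2=cn^{-2}\|\Box v\|_2,\qquad c=\|\varphi\|_2/\|\Box\varphi\|_2.$$

Thus $\sigma_{n^4}\ge cn^{-2}$, a contradiction. ∎

### Part (a)

First let $d=1$. We perturb a finite-difference operator so that its symbol vanishes at every integer outside a lacunary set. Lacunarity will give the estimate (1), and Lemma 4 will rule out a splitting.

Use $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$ and $e_n(x)=e^{2\pi inx}$. Fix a real even $b\in\mathcal S$ with $\hat b(0)=1$ and $\operatorname{supp}\hat b\subset[-\frac14,\frac14]$. Fix an even $\theta\in C_c^\infty(-\frac12,\frac12)$ with $0\le\theta\le1$ and $\theta=1$ on $[-\frac14,\frac14]$. Since $b$ decreases rapidly, every $1$-periodic $g$ satisfies

$$\|bg\|_{E_\alpha}\le C_\alpha\|g\|_{L_1(0,1)}.\tag{4}$$

**Step 1: almost disjoint building blocks.** For $n\ge1$ and $0<\varepsilon\le1$, define Schwartz functions by

$$\hat\beta_n(\xi)=\frac{\hat b(\xi-n)}{1+\xi^2},\qquad
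\hat\varphi_{n,\varepsilon}(\xi)=\frac{\hat\beta_n(\xi)}{1+\varepsilon-e^{-2\pi i\xi}}.$$

Then $|\beta_n(x)|\le Cn^{-2}(1+|x|)^{-2}$, and

$$\varphi_{n,\varepsilon}=\sum_{l\ge0}(1+\varepsilon)^{-l-1}\beta_n(\cdot-l).$$

Consequently $\|\varphi_{n,\varepsilon}\|_\infty\le Cn^{-2}$ uniformly in $\varepsilon$, and $\|\varphi_{n,1}\|_q\le Cn^{-2}$. The $L_q$ norm depends continuously on $\varepsilon$.

As $\varepsilon\to0$, $\varphi_{n,\varepsilon}$ converges pointwise to $\sum_{l\ge0}\beta_n(\cdot-l)$. By Poisson summation, this limit equals $e_n(x)/(1+n^2)+o(1)$ as $x\to+\infty$. Fatou's lemma gives $\|\varphi_{n,\varepsilon}\|_q\to\infty$.

We now choose integers $n_j$ with $n_{j+1}\ge3n_j$, numbers $\varepsilon_j\in(0,1]$, and radii $0=r_0<r_1<\cdots$ such that

$$\|\varphi_j\|_q=j^{-1/q},\qquad\|\varphi_j\mathbf 1_{\mathbb R\setminus A_j}\|_q\le2^{-j}j^{-1/q},\tag{5}$$

where $\varphi_j=\varphi_{n_j,\varepsilon_j}$ and $A_j=\{r_{j-1}\le|x|<r_j\}$. At stage $j$, take $n_j$ so large that $\|\varphi_{n_j,1}\|_q<j^{-1/q}$ and the uniform bound controls the region $|x|<r_{j-1}$. Then choose $\varepsilon_j$ by the intermediate value theorem, and finally take $r_j$ large.

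The sets $A_j$ are disjoint, so

$$\Big\|\sum_ja_j\varphi_j\Big\|_q\le\Big(\sum_j\frac{|a_j|^q}{j}\Big)^{1/q}+\sum_j2^{-j}|a_j|\le C\|a\|_{\ell_2}.\tag{6}$$

For $q<2$, the last step uses Hölder's inequality and $\sum_j j^{-2/(2-q)}<\infty$.

**Step 2: the operator.** Let $\Lambda=\{\pm n_j:j\ge1\}$ and put $\varepsilon(\pm n_j)=\varepsilon_j$. Let $T$ be the Fourier multiplier with symbol

$$\mu(\xi)=(1+\xi^2)\Big(1-e^{-2\pi i\xi}+\sum_{n\in\Lambda}\varepsilon(n)\theta(\xi-n)\Big).$$

The second factor and all its derivatives are bounded, and $\mu(-\xi)=\overline{\mu(\xi)}$. Thus $T$ and its transpose $L$ are real continuous operators on $\mathcal S$. The zero set of $\mu$ is $\mathbb Z\setminus\Lambda$, and

$$T\varphi_j=be_{n_j},\qquad T\overline{\varphi_j}=be_{-n_j}.$$

For $|\eta|<\frac12$ put

$$h_\varepsilon(\eta)=\frac{\varepsilon\theta(\eta)}{1-e^{-2\pi i\eta}+\varepsilon\theta(\eta)},$$

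and extend $h_\varepsilon$ by zero. Since $\operatorname{Re}(1-e^{-2\pi i\eta})\ge0$, the denominator has modulus at least $c(|\eta|+\varepsilon)$. Hence

$$|h_\varepsilon|\le\frac{C\varepsilon}{|\eta|+\varepsilon},\qquad|h_\varepsilon'|\le\frac{C\varepsilon}{(|\eta|+\varepsilon)^2}.$$

It follows that $\|h_\varepsilon\|_2\le C\varepsilon^{1/2}$ and $\|h_\varepsilon'\|_2\le C\varepsilon^{-1/2}$.

The Carlson–Beurling inequality states that $\|f\|_1^2\le C\|\hat f\|_2\|\hat f{}'\|_2$. It shows that the inverse transform of $h_\varepsilon(\xi-n)/(1+\xi^2)$ has $L_1$ norm $O(n^{-2})$, uniformly in $\varepsilon$. Its $L_\infty$ norm is also $O(n^{-2})$. Therefore

$$\hat\kappa(\xi)=\frac{1-\sum_{n\in\Lambda}h_{\varepsilon(n)}(\xi-n)}{1+\xi^2}$$

defines a function $\kappa\in L_1\cap L_\infty$. By construction, $\mu\hat\kappa=1-e^{-2\pi i\xi}$.

**Step 3: solvability.** Let $\varphi\in\mathcal S$ and $\psi=T\varphi$. Since $\hat\psi$ vanishes on $\mathbb Z\setminus\Lambda$, the periodization of $\psi$ is

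$$\psi^\#=\sum_{l\in\mathbb Z}\psi(\cdot+l)=\sum_{n\in\Lambda}\hat\psi(n)e_n.$$

The $L_1$ and $L_2$ norms are equivalent on Hadamard lacunary series [Z, Ch. V, §8]. Thus

$$\Big(\sum_{n\in\Lambda}|\hat\psi(n)|^2\Big)^{1/2}\le C\|\psi^\#\|_{L_1(0,1)}\le C\|\psi\|_1.\tag{7}$$

The periodization of $b$ is $1$, so $\psi_0=\psi-b\psi^\#$ has periodization zero. By (4), $\|\psi_0\|_{E_1}\le C\|\psi\|_{E_1}$. Set

$$u=\sum_{l\ge0}\psi_0(\cdot-l)=-\sum_{l\ge1}\psi_0(\cdot+l).$$

Then $u-u(\cdot-1)=\psi_0$. Using the first series for $x<0$ and the second for $x>0$ gives $\|u\|_1\le\|\psi_0\|_{E_1}$.

We have

$$\varphi=\kappa*u+\sum_j\big(\hat\psi(n_j)\varphi_j+\hat\psi(-n_j)\overline{\varphi_j}\big).$$

Indeed, the series converges in $L_q$ by (6), and its Fourier transform is a locally finite sum. Both sides have continuous Fourier transforms, and multiplying either by $\mu$ gives $\hat\psi$.

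Young's inequality, (6) and (7) now yield $\|\varphi\|_q\le C\|T\varphi\|_{E_1}$. By Lemma 2, $(E_1,\mathcal S)$ is solvable.

**Step 4: no splitting.** Suppose $K:E_\alpha\to L_q$ is a splitting. Then $K(be_{n_j})=\varphi_j$. By (5), there are unit vectors $w_j\in L_{q'}$, supported in $A_j$, with $\langle w_j,\varphi_j\rangle\ge\frac12j^{-1/q}$.

By (4) and disjointness of the $A_j$, the formula

$$Sg=\big(\langle w_j,K(bg)\rangle\big)_j$$

defines a bounded operator $L_1(0,1)\to\ell_q$, where $g$ is extended periodically. Its coordinate kernels satisfy

$$\|s_j\|_q\ge\Big|\int_0^1s_je_{n_j}\Big|\ge\tfrac12j^{-1/q}.$$

This contradicts Lemma 4.

**Step 5: higher dimensions.** On $\mathbb R^{d-1}$ let $W=(1-\Delta)^d$. Its inverse is convolution with a function in $L_1\cap L_\infty$. Put $T_d=T\otimes W$. Minkowski's inequality and Step 3 give

$$\|\varphi\|_q\le C\int_{\mathbb R^{d-1}}\|(I\otimes W)\varphi(\cdot,x')\|_{L_q(\mathbb R)}\,dx'\le C'\|T_d\varphi\|_{E_1}.$$

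Suppose $K_d$ is a splitting for $T_d$. Choose $\eta\in\mathcal S(\mathbb R^{d-1})$ with $\int\eta^2=1$. Then

$$\psi\mapsto\int K_d(\psi\otimes W\eta)(\cdot,x')\,\eta(x')\,dx'$$

is a splitting for $T$, contradicting Step 4. ∎
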